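# Two predictive moments determine the negative binomial Indian buffet process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heaukulani and Roy computed the law of the combinatorial structure of conditionally i.i.d. negative binomial processes with a beta process base measure. We derive their formula from weaker hypotheses that are necessary and sufficient. Up to the mass parameter, it follows from exchangeability and the predictive means and covariances of the features already seen. No likelihood, prior, independence of features, or law for new features is assumed. More generally, under a growth bound, we classify all regular exchangeable sequences of multisets in which old features are predictively uncorrelated and each has predictive mean and variance depending only on its own total count and the sample size. These conditions need only hold asymptotically, yet they force an exact formula at every sample size.

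## 1. Setting and previous results

Let $X=(X_1,X_2,\dots)$ be an exchangeable sequence of a.s. finite point processes on a standard Borel space. Atoms are called *dishes*, and customer $i$ takes $X_i\{\omega\}$ servings of dish $\omega$. Put $S_n(\omega)=\sum_{i\le n}X_i\{\omega\}$.

Attach i.i.d. uniform labels, independent of $X$, to the dishes in order of appearance, breaking ties by a fixed Borel order. Let $W_n$ be the $n\times K_n$ matrix whose columns are the nonzero vectors $(X_i\{\omega\})_{i\le n}$, sorted by label. For a matrix $w$, write $h_1,\dots,h_k$ for its columns and $s_1,\dots,s_k$ for their sums.

If $m_h$ columns of $w$ equal $h$, then $P(W_n=w)$ is $\prod_h m_h!/k!$ times the probability that the combinatorial structure $(M_h)$ of [1] equals $(m_h)$. The main theorem of Heaukulani and Roy [1, Theorem 1.2] therefore says that, for beta negative binomial processes with parameters $c,r,T>0$,

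$$
P(W_n=w)=\frac{(cT)^k}{k!}\,e^{-cT[\psi(c+nr)-\psi(c)]}\prod_{j=1}^k\left[\frac{\Gamma(s_j)\Gamma(c+nr)}{\Gamma(c+nr+s_j)}\prod_{i=1}^n\frac{(r)_{w_{ij}}}{w_{ij}!}\right]. \tag{1}
$$

Here $\psi$ is the digamma function and $(r)_x$ is the rising factorial. This law is the negative binomial Indian buffet process (NB-IBP).

The strongest later results known to me are of two kinds.

*Formulas for specified models.* James [2] and Broderick, Wilson and Jordan [3] obtained the marginal process for general completely random priors and general count likelihoods. Beraha and Favaro [4] treated transform-scaled priors. These works assume a likelihood under which dishes are conditionally independent.

*Characterizations.*

- Campbell, Cai and Broderick [5] gave de Finetti-type representations for exchangeable trait allocations.
- For binary matrices, Battiston, Favaro, Roy and Teh [6] showed that the product form $V_{n,k}\prod_j A_{s_j}B_{n-s_j}$ forces a mixture of Indian buffet or beta–Bernoulli models, or a degenerate limit.
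- Camerlenghi and Favaro [7] posed the problem of predictive characterizations of general feature models.
- Beraha, Camerlenghi and Ghilotti [8] characterized Poisson, mixed Poisson and mixed binomial priors by the full predictive law of the *new* features, assuming a Bernoulli process likelihood.

For a single sequence, Diaconis and Ylvisaker [9] characterized conjugate priors by linear predictive means, assuming an exponential family likelihood.

The results below allow arbitrary counts and use only two moments of the *old* dishes. The exponential family, the conditional independence of dishes, the product form and the law of the new dishes are all conclusions.

## 2. Results

Let $Z_j$ be the number of servings that customer $n+1$ takes of the dish in column $j$ of $W_n$. "For all large $n$" means for all $n\ge n_0$, with $n_0$ deterministic.

**Theorem 1.** *Let $X$ be any exchangeable sequence of a.s. finite point processes, and let $c,r,T>0$. Formula (1) holds for every $n\ge1$ if and only if both of the following hold.*

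*(a) $K_1$ is Poisson with mean $cT[\psi(c+r)-\psi(c)]$.*

*(b) For all large $n$, given $W_n$, the $Z_j$ are pairwise uncorrelated and*

$$
E[Z_j\mid W_n]=\frac{rs_j}{c+nr-1},\qquad 
E[Z_j(Z_j-1)\mid W_n]=\frac{r(r+1)s_j(s_j+1)}{(c+nr-1)(c+nr-2)} .
$$

*Condition (b) alone holds if and only if the law of $(W_n)$ is a mixture of (1) over $T\in[0,\infty)$.*

The general theorem prescribes no formula for the moments. For dishes seen by time $n$, write $\hat m_n(\omega)$, $\hat v_n(\omega)$ and $\hat\gamma_n(\omega,\omega')$ for the means, variances and covariances of the corresponding $Z_j$ given $W_n$.

Call $X$ *regular* if $P(X_1\ne0)>0$ and, a.s., every dish is taken by at least two customers but not by all customers. We also use the following bound, which says that the predictive mean is within order $1/n$ of the sample mean.

**(H)** There is a constant $C$ such that, for all large $n$, a.s. every dish seen has finite predictive second moment and
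$$|n\hat m_n(\omega)-S_n(\omega)|\le C(1+\hat m_n(\omega)).$$

Let $\phi(\lambda)=\sum_{x\ge0}a_x\lambda^x$ be nonconstant, with $a_0=1$, $a_x\ge0$ and radius of convergence $R\in(0,\infty]$. Let $P_\lambda(x)=a_x\lambda^x/\phi(\lambda)$, with mean $\mu(\lambda)=\lambda\phi'(\lambda)/\phi(\lambda)$ and second moment $\mu_2(\lambda)$. Given a measure $\rho(d\lambda)=\kappa(\lambda)\,d\lambda/\lambda$ on $(0,R)$, put

$$
g_n(h)=\int\prod_{i=1}^nP_\lambda(h(i))\,\rho(d\lambda),\qquad 
\Psi_n=\sum_{h\ne0}g_n(h)=\int(1-\phi^{-n})\,d\rho .
$$

Call $(\phi,\kappa)$ *admissible* if:

- **(A1)** $\phi(R-)=\infty$.
- **(A2)** $\kappa$ is positive and locally absolutely continuous, and $|\lambda\kappa'/\kappa|\le C(1+\mu)$ a.e. for some $C$.
- **(A3)** $\Psi_1<\infty$, and $\int_{\lambda_*}^R\mu_2\,\phi^{-n}\,d\rho<\infty$ for some $n$ and some $\lambda_*\in(0,R)$.

When $\rho$ is finite, we normalize it to have mass one.

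**Theorem 2.** *For a regular exchangeable sequence $X$, the following are equivalent.*

*(i) (H) holds, and there are functions $f_n,q_n$ such that, for all large $n$, a.s. for all dishes $\omega\ne\omega'$ seen by time $n$,*
$$\hat m_n(\omega)=f_n(S_n(\omega)),\qquad \hat v_n(\omega)=q_n(S_n(\omega)),\qquad\hat\gamma_n(\omega,\omega')=0 .$$

*(ii) (H) holds, and there are functions $f_n,q_n$ such that, a.s. for every dish $\omega$ and every other dish $\omega'$,*
$$n\big[\hat m_n(\omega)-f_n(S_n(\omega))\big]\to0,\qquad \hat v_n(\omega)-q_n(S_n(\omega))\to0,\qquad\hat\gamma_n(\omega,\omega')\to0. \tag{2}$$

*(iii) There is an admissible pair $(\phi,\kappa)$ such that, for every $n\ge1$,*
$$P(W_n=w)=\frac{V_{n,k}}{k!}\prod_{j=1}^kg_n(h_j). \tag{3}$$
*If $\rho$ is infinite, $V_{n,k}=E[\Theta^ke^{-\Theta\Psi_n}]$ for a random variable $\Theta\in[0,\infty)$. If $\rho$ is finite, $V_{n,k}=E[J(J-1)\cdots(J-k+1)(1-\Psi_n)^{J-k}]$ for a random variable $J\in\mathbb Z_+$.*

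In (i), the first two equalities apply to every dish seen, even when there is only one.

Every law (3) occurs. Take the dish parameters $\lambda$ to be a Poisson process of intensity $\Theta\rho$, or $J$ independent draws from $\rho$, and let each customer take independent $P_\lambda$ servings. The implication (iii)⇒(i) is essentially the known posterior calculation [2, 3]. The new content is (ii)⇒(iii).

**Corollary 3.** *Suppose the conditions of Theorem 2 hold.*

1. *The predictive mean is affine in $S_n$ for all large $n$ if and only if one can take $\kappa\propto\lambda^{-\alpha}\phi^{-b}$. In that case $\hat m_n=(S_n-\alpha)/(n+b)$.*
2. *If the $q_n$ are polynomials of degree at most two, then $(P_\lambda)$ is a Poisson, binomial or negative binomial family, with values multiplied by a fixed integer $d\ge1$.*

Thus two moments also characterize, up to the law of $\Theta$ or $J$, the three-parameter Indian buffet process, the generalized gamma–Poisson model and the stable beta–negative binomial model. Section 6 shows that neither the bound in (H) nor any of the three limits in (2) can be dropped.

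## 3. Two lemmas

Let $\mathcal E$ be countable and let $x:\mathcal E\to\mathbb Z_+$. For a probability $Q$ on $\mathcal E$ and $t\ge0$, define the tilted law
$$\tau_tQ=e^{-tx}Q/Q(e^{-tx}).$$
Let $\mathcal C$ be the class of functions $F(Q)=\Phi(Q\zeta_1,\dots,Q\zeta_p)$ with each $\zeta_i$ bounded and $\Phi\in C^1(\mathbb R^p)$. When $Qx<\infty$, put
$$DF(Q)=-\frac{d}{dt}F(\tau_tQ)\Big|_{t=0+}=\sum_i\partial_i\Phi\cdot\operatorname{Cov}_Q(x,\zeta_i).$$
Then $|DF(Q)|\le C_F\,Qx$ for a constant $C_F$.

The first lemma follows the familiar principle that integration by parts yields quasi-invariance; see [10].

**Lemma 4.** *Let $Q$ be a random probability on $\mathcal E$ with $m=Qx$ integrable. Suppose $|\beta|\le C(1+m)$ and $E[DF(Q)+\beta F(Q)]=0$ for all $F\in\mathcal C$. Then, for each $t\ge0$, the law of $\tau_tQ$ is absolutely continuous with respect to that of $Q$.*

*Proof.* Let $G\in\mathcal C$ be nonnegative, and let $\chi:\mathbb R\to[0,1]$ be $C^1$ and nonincreasing. Put $\chi_A=\chi(Q(x\wedge A))$. Since $\operatorname{Cov}_Q(x,x\wedge A)\ge0$, we have $D\chi_A\le0$. The hypothesis applied to $\chi_AG$ gives
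$$E[\chi_A(DG+\beta G)]\ge0.$$
Let $A\to\infty$, and then let $\chi\to1_{(-\infty,B]}$ pointwise. Dominated convergence gives
$$-E[DG;\,m\le B]\le C(1+B)\,E[G;\,m\le B]. \tag{4}$$

Take $F\in\mathcal C$ with $\Phi\ge0$, and set $y(t)=E[F(\tau_tQ);\,m\le B]$. Tilting decreases the mean, so the set $\{m\le B\}$ is preserved by every $\tau_t$, and $DF(\tau_tQ)$ is bounded on it. Hence
$$y'(t)=-E[DF(\tau_tQ);\,m\le B].$$

On this set, Jensen's inequality gives $Q(e^{-tx})\ge e^{-tB}$. So $F\circ\tau_t$ agrees there with a nonnegative $G\in\mathcal C$, obtained by modifying the denominator $Q(e^{-tx})$ only where it is below $e^{-tB}/2$. By the semigroup property, $DG(Q)=DF(\tau_tQ)$ there.

Now (4) gives $y'\le C(1+B)y$. Therefore
$$E[F(\tau_tQ);\,m\le B]\le e^{C(1+B)t}E[F(Q)].$$
By uniform approximation, this holds for all nonnegative continuous functions on the compact space $[0,1]^{\mathcal E}$. It therefore holds for indicators of Borel sets. Apply it to a null set and let $B\to\infty$. ∎

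**Lemma 5.** *Given functions $\theta_n:\mathbb Z_+\to\mathbb R$, there is a Borel function $\theta:(0,\infty)\to\mathbb R$ with the following property. Let $S_n$ be the partial sums of an i.i.d. sequence whose law $P$ on $\mathbb Z_+$ has $0<P(0)<1$, mean $m$ and finite variance. If $\theta_n(S_n)$ converges a.s. to a finite limit, that limit is $\theta(m)$.*

*Proof.* For integers $e\ge1$ and $n\ge e^2$, let $I_{n,e}=e\mathbb Z\cap[nm,nm+\sqrt n]$. Let $y_{n,e}(m)$ be the lower median of the numbers $\theta_n(s)$, $s\in I_{n,e}$. Define
$$\theta(m)=\limsup_{e\to\infty}\ \limsup_{n\to\infty}y_{n,e!}(m),$$
replacing infinite values by zero. This function is Borel.

By the Hewitt–Savage law, $\lim\theta_n(S_n)$ is a constant $\theta_*$. Let $d$ be the greatest common divisor of the support of $P$, and let $d\mid e$. Since $P(0)>0$, the lattice local central limit theorem gives $\delta>0$ such that $\Pr(S_n=s)\ge\delta/\sqrt n$ for all $s\in I_{n,e}$ and all large $n$.

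Consequently, for each $\varepsilon>0$, only $o(\sqrt n)$ points of $I_{n,e}$ satisfy $|\theta_n(s)-\theta_*|>\varepsilon$. Since $|I_{n,e}|\sim\sqrt n/e$, the medians converge to $\theta_*$. ∎

## 4. Proof of Theorem 2

The implication (i)⇒(ii) is trivial.

### (iii) implies (i)

This part does not use regularity. Note that $g_n(h)\le\Psi_n\le n\Psi_1<\infty$ for $h\neq 0$.

Sum (3) at level $n+1$ over the number, positions and values of the new columns. This shows that $P(Z=z\mid W_n=w)$ is proportional to $\prod_jg_{n+1}(h_j,z_j)$. So the $Z_j$ are conditionally independent, and $Z_j$ has law $\int P_\lambda\,\nu_{n,s_j}(d\lambda)$, where
$$\nu_{n,s}(d\lambda)\propto G(\lambda)\frac{d\lambda}{\lambda},\qquad G(\lambda)=\lambda^s\phi(\lambda)^{-n}\kappa(\lambda). \tag{5}$$
It remains to check (H).

If $\phi$ is a polynomial, $\mu_2$ is bounded. Otherwise $\lambda^s/\phi$ is bounded on $[\lambda_*,R)$ for every $s$, while $\mu_2$ is bounded on $(0,\lambda_*]$. Hence (A3) makes all predictive second moments finite for large $n$.

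Integrability in (5) gives $\liminf G=0$ at $0$, and also at $R$ if $R=\infty$. If $R<\infty$, then (A2) gives $\kappa=O(\phi^C)$ near $R$, so (A1) gives $G(R-)=0$ when $n>C$. We have
$$\lambda G'=(s-n\mu+\lambda\kappa'/\kappa)\,G.$$
Integrating against $d\lambda/\lambda$ yields, for large $n$,
$$n\hat m_n-s=\int\frac{\lambda\kappa'}{\kappa}\,d\nu_{n,s}. \tag{6}$$
By (A2), the right side is at most $C(1+\hat m_n)$ in absolute value.

### (ii) implies (iii)

By de Finetti's theorem, the $X_i$ are i.i.d. given a random law $\Lambda$. Let $Q_\omega$ be the law under $\Lambda$ of the mass at $\omega$, and let $m_\omega$ be its mean.

The fields $\mathcal F_N=\sigma(W_N)$ increase. Let $\mathcal G_N\supset\mathcal F_N$ be generated by $\Lambda$, by $X_1,\dots,X_N$ and by the labels. Given $\mathcal G_N$, the later customers are i.i.d. with law $\Lambda$.

Throughout, $n\ge n_0$, $P(W_n=w)>0$, and $E_w$ denotes expectation given $W_n=w$. The columns of $w$ correspond to dishes $\omega_1,\dots,\omega_k$, and $m_j=m_{\omega_j}$. There are countably many pairs $(n,w)$, so statements proved a.s. for each pair hold a.s. for all dishes.

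**Step 1: martingale limits.** This step uses only (H).

The second moment of $Q_{\omega_j}$ has finite $E_w$-expectation. For $N\ge n$,
$$\hat m_N(\omega_j)=E_w[m_j\mid\mathcal F_N],$$
and the analogous identities hold for second and mixed moments. By the conditional strong law, the moments under $\Lambda$ are limits of empirical averages, so they are $\mathcal F_\infty$-measurable. Together with Lévy's convergence theorem, this gives, a.s.,
$$\frac{S_N(\omega)}N\to m_\omega,\quad\hat m_N(\omega)\to m_\omega,\quad\hat v_N(\omega)\to\operatorname{Var}Q_\omega,\quad\hat\gamma_N(\omega,\omega')\to\operatorname{Cov}_\Lambda(X\{\omega\},X\{\omega'\}). \tag{7}$$

Put $L_N=N\hat m_N(\omega_j)-S_N(\omega_j)$. This is a martingale, because
$$E_w[L_{N+1}\mid\mathcal F_N]=(N+1)\hat m_N-S_N-\hat m_N=L_N .$$
It is dominated by the uniformly integrable sequence $C(1+\hat m_N)$. So it converges a.s. and in $L^1$ to a limit $L_{\omega_j}$ with $|L_{\omega_j}|\le C(1+m_j)$.

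**Step 2: the limits are functions of the mean.**

Call $\omega$ a fixed atom of $\Lambda$ if $Q_\omega(0)<1$. There are countably many fixed atoms, and a.s. each of them is a dish. A point shared by two conditionally independent customers is a.s. a fixed atom. By regularity, the dishes are therefore exactly the fixed atoms, and
$$0<Q_\omega(0)<1\quad\text{for every dish }\omega.$$

Given $\Lambda$, the servings of a fixed atom $\omega$ are i.i.d. with law $Q_\omega$. By (2) and Step 1,
$$Nf_N(S_N(\omega))-S_N(\omega)\to L_\omega,\qquad q_N(S_N(\omega))\to\operatorname{Var}Q_\omega .$$
Lemma 5, applied given $\Lambda$, provides deterministic Borel functions $\ell$ and $v$ such that, a.s. for all dishes,
$$L_\omega=\ell(m_\omega),\qquad\operatorname{Var}Q_\omega=v(m_\omega). \tag{8}$$
After truncating $\ell$, we may assume $|\ell(m)|\le C(1+m)$ everywhere.

**Step 3: integration by parts.** This step uses only Step 1 and the identity $L_\omega=\ell(m_\omega)$.

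Let
$$Y_i=(X_{n+i}\{\omega_1\},\dots,X_{n+i}\{\omega_k\},\epsilon_i),$$
where $\epsilon_i$ indicates that customer $n+i$ takes a dish other than $\omega_1,\dots,\omega_k$. Given $\mathcal G_n$, the $Y_i$ are i.i.d. with a law $Q$ on $\mathcal E=\mathbb Z_+^k\times\{0,1\}$. Write $x_1,\dots,x_k,\epsilon$ for the coordinates of $\mathcal E$, and $D_j$ for the operator $D$ associated with $x_j$. We claim that
$$E_w[D_jF(Q)+\beta_jF(Q)]=0\quad(F\in\mathcal C),\qquad\beta_j=s_j-nm_j+\ell(m_j). \tag{9}$$

First let $F(Q)=\prod_{i\le p}Q\zeta_i$. The variable $\xi=\prod_{i\le p}\zeta_i(Y_i)$ is bounded and $\mathcal F_{n+p}$-measurable, and $E_w[\xi\mid\mathcal G_n]=F(Q)$. Therefore

$$
\begin{aligned}
E_w[D_jF(Q)]&=E_w\Big[\xi\sum_{i\le p}(x_j(Y_i)-m_j)\Big]\\
&=E_w\big[\xi\,\{S_{n+p}(\omega_j)-(n+p)m_j\}\big]+E_w[\xi(nm_j-s_j)]\\
&=-E_w[\xi L_{n+p}]+E_w[\xi(nm_j-s_j)]\\
&=-E_w[\xi\beta_j]=-E_w[F(Q)\beta_j].
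\end{aligned}
$$

The last line uses $L_{n+p}=E_w[\ell(m_j)\mid\mathcal F_{n+p}]$ and the $\mathcal G_n$-measurability of $\beta_j$. Polynomials are dense in $C^1$ on a compact cube, so (9) holds on all of $\mathcal C$.

Apply Lemma 4 to each coordinate and compose the tilts. We obtain:

**(T)** For each fixed $t\in[0,\infty)^k$, every Borel property that $Q$ has a.s. is also had a.s. by $e^{-t\cdot x}Q/Q(e^{-t\cdot x})$.

**Step 4: all dishes lie in one power series family.**

For a law $P$ on $\mathbb Z_+$, let $y_P(t)$ be the mean of $\tau_tP$, so that $y_P'(t)=-\operatorname{Var}(\tau_tP)$. Let $\mathcal V$ be the set of laws $P$ with finite variance and $0<P(0)<1$ such that
$$y_P'(t)=-v(y_P(t))\quad\text{for a.e. }t>0.$$
By (8), (T) and Fubini's theorem, a.s. $Q_\omega\in\mathcal V$ for every dish.

For $P\in\mathcal V$, the map $y_P$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(0,y_P(0))$. Its inverse has derivative $-1/v$ a.e. So for $P,P'\in\mathcal V$ the two inverses differ by a constant near zero. Hence $y_{P'}(t)=y_P(t+t_0)$ for some real $t_0$ and all large $t$. Also,
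$$\int_t^\infty y_P(u)\,du=\log\sum_x\frac{P(x)}{P(0)}e^{-tx}.$$
Comparing coefficients gives $P'(x)/P'(0)=e^{-t_0x}P(x)/P(0)$.

Fix one $P\in\mathcal V$ and put $a_x=P(x)/P(0)$. Then a.s. every dish satisfies $Q_\omega=P_{\lambda_\omega}$, where $0<\lambda_\omega\le R$ and $\phi(\lambda_\omega)<\infty$. Write $\lambda_j=\lambda_{\omega_j}$.

**Step 5: dishes are independent under $\Lambda$.**

By (2) and (7), the coordinates $x_1,\dots,x_k$ are a.s. uncorrelated under $Q$. By (T), they remain uncorrelated under all rational tilts. By continuity, all mixed second derivatives of $\log Q(e^{-t\cdot x})$ vanish on $(0,\infty)^k$. The Laplace transform therefore factorizes, and $x_1,\dots,x_k$ are independent under $Q$.

This holds for every $(n,w)$. By Step 2, a sample from $\Lambda$ thus consists of independent masses at the fixed atoms and nothing else. Since $X_1$ is finite, the second Borel–Cantelli lemma gives $\sum_\omega(1-Q_\omega(0))<\infty$. It follows that $x_1,\dots,x_k,\epsilon$ are independent under $Q$, and that
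$$\pi:=Q(\epsilon=0)=\prod_{\omega\notin\{\omega_1,\dots,\omega_k\}}Q_\omega(0)>0 .$$

**Step 6: the conditional law of the parameters.**

Fix $\lambda_*\in(0,R)$ and define, up to a positive constant factor,
$$\kappa(\lambda)=\exp\int_{\lambda_*}^\lambda\ell(\mu(z))\,\frac{dz}{z}. \tag{10}$$
This function satisfies (A2). We show that (A1) holds and that, given $W_n=w$,
$$\lambda_1,\dots,\lambda_k,\pi\ \text{ are independent, with }\ \lambda_j\sim\nu_{n,s_j}. \tag{11}$$

Put $u_j=Q(x_j=0)=1/\phi(\lambda_j)$ and $u_0=1/\phi(R-)$. Both $m_j$ and $\beta_j$ are functions of $u_j$; denote these functions by $m(u)$ and $\beta(u)$.

Let $H$ be a monomial in $\pi$ and the $u_l$ with $1\le l\le k$, $l\ne j$. By Step 5, $D_jH=0$ a.s. Also $D_ju_j=-m_ju_j$. Define the finite measure $\eta(\cdot)=E_w[H;\,u_j\in\cdot\,]$ on $(0,1)$. For $f\in C_c^\infty(0,1)$, equation (9) with $F=f(u_j)H$ reads
$$\int f'(u)\,u\,m(u)\,\eta(du)=\int f(u)\beta(u)\,\eta(du).$$

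So the measure $u\,m(u)\,\eta(du)$ has the finite signed measure $-\beta\eta$ as its distributional derivative. It therefore has a density $G$. Since $u\,m(u)>0$ $\eta$-a.e., the measure $\eta$ also has a density. Consequently $G$ can be taken absolutely continuous on $(0,1)$.

The function $G$ vanishes on $(0,u_0)$, and $dG/du=-\beta G/(um)$ a.e. on $(u_0,1)$. Since $du/d\lambda=-um/\lambda$, the equation becomes $\lambda\,dG/d\lambda=\beta G$. Its solution is
$$G=C_H\,\lambda^{s_j}\phi(\lambda)^{-n}\kappa(\lambda).$$
In the variable $\lambda$, the measure $\eta$ is $G\,d\lambda/\lambda$.

Taking $H=1$ shows that $\lambda_j\sim\nu_{n,s_j}$. For general $H$, only the constant $C_H$ changes. Monomials determine measures on a cube, so $\lambda_j$ is independent of $((\lambda_l)_{l\ne j},\pi)$. This holds for every $j$, which proves (11).

Finally, suppose $u_0>0$. Then $R<\infty$, and $\log\kappa$ is bounded near $R$ by (A2), since $\int\mu\,d\lambda/\lambda=\log\phi$ is bounded. For $H=1$, the function $G$ then stays bounded away from zero as $u\downarrow u_0$. This contradicts its continuity at $u_0$. Hence (A1) holds.

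**Step 7: product form.**

Call a matrix *allowed* if its columns are nonzero and its entries lie in $\{x:a_x>0\}$. Almost surely $W_n$ is allowed. By Step 6, $0<g_n(h_j)<\infty$ for the columns of $w$. Set
$$U(w)=P(W_n=w)\Big/\prod_jg_n(h_j).$$

Let $z$ be an $N\times k$ matrix with columns $z_j$, and let $(w;z)$ denote $w$ with the rows of $z$ appended. By Step 5 and (11),
$$P\big(W_{n+N}=(w;z)\big)=U(w)\,E_w[\pi^N]\prod_jg_{n+N}(h_j,z_j). \tag{12}$$

Let $w'$ be any allowed $n\times k$ matrix. By (12), the matrix $(w;w')$ has positive probability. By exchangeability so does $(w';w)$, and hence so does $w'$.

Append $N$ zero rows to both $(w;w')$ and $(w';w)$. Exchangeability, (12) and the symmetry of $g_{2n+N}$ give
$$U(w)\,E_w[\pi^{n+N}]=U(w')\,E_{w'}[\pi^{n+N}]\qquad(N\ge0).$$
Finite measures on $[0,1]$ are determined by their moments. Hence
$$U(w)\,p^n\,P(\pi\in dp\mid W_n=w)=U(w')\,p^n\,P(\pi\in dp\mid W_n=w').$$
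Since $\pi>0$, we may divide by $p^n$ and integrate. This gives $U(w)=U(w')$.

So for each $k$ there is a constant $U_{n,k}$ with $P(W_n=w)=U_{n,k}\prod_jg_n(h_j)$ for all $n\times k$ matrices $w$ with nonzero columns. Some $k\ge1$ has $U_{n,k}>0$. Summing over $w$ for this $k$ shows that $\Psi_n<\infty$. Together with (H) and (11), this gives (A3). Moreover, given $K_n$, the columns of $W_n$ are i.i.d. with law $g_n/\Psi_n$.

**Step 8: the number of dishes.** We use the classical thinning argument for mixed Poisson and mixed binomial processes.

Now let $n\ge1$ be arbitrary and $N\ge\max(n,n_0)$. A column with law $g_N/\Psi_N$ restricts to a given nonzero $h\in\mathbb Z_+^n$ with probability $g_n(h)/\Psi_N$. So for every $n\ge1$, the columns of $W_n$ given $K_n$ are i.i.d. with law $g_n/\Psi_n$, and
$$E[y^{K_n}]=E\big[(1-(1-y)\Psi_n/\Psi_N)^{K_N}\big],\qquad 0<y<1. \tag{13}$$
As $N\to\infty$, $\Psi_N$ increases to the total mass of $\rho$.

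If this mass is infinite, choose a subsequence along which $K_N/\Psi_N$ converges in law to some $\Theta\in[0,\infty]$. Then (13) gives $E[y^{K_n}]=E[e^{-(1-y)\Psi_n\Theta}]$ for all $n$.

If the mass is finite, normalize it to one and let $J=\lim K_N$. Then (13) gives $E[y^{K_n}]=E[(1-(1-y)\Psi_n)^J]$.

Letting $y\uparrow1$ shows that $\Theta$, respectively $J$, is a.s. finite. In both cases $P(K_n=k)=V_{n,k}\Psi_n^k/k!$, which proves (3). ∎

## 5. Proofs of Corollary 3 and Theorem 1

### Proof of Corollary 3

Suppose polynomials $p_n$ of degree at most $e$ satisfy $p_n(S_n(\omega))\to\theta(m_\omega)$ a.s. for all dishes. By (11), the conditional law of $m_j$ is equivalent to Lebesgue measure on $I=\mu((0,R))$.

Choose $e+1$ sample paths on which this convergence holds and $S_n/n$ has distinct limits. By Lagrange interpolation, the coefficients of $y\mapsto p_n(ny)$ converge. Hence $\theta$ agrees a.e. on $I$ with a polynomial of degree at most $e$.

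For part 1, take $p_n(s)=nf_n(s)-s$. Then $\ell(m)=-\alpha-bm$ a.e. on $I$, and (10) gives $\kappa\propto\lambda^{-\alpha}\phi^{-b}$. The converse and the formula for $\hat m_n$ follow from (6).

For part 2, the variance $\lambda\mu'$ of $P_\lambda$ is a polynomial of degree at most two in $\mu$, first a.e. and then everywhere by continuity. Let $d=\min\{x\ge1:a_x>0\}$. As $\lambda\to0$, we have $\mu\sim da_d\lambda^d$ and $\lambda\mu'/\mu\to d$. Thus $\lambda\mu'=d\cdot\mu+v_2\mu^2$ for some constant $v_2$. This equation is linear in $1/\mu$, and solving it gives
$$\mu=\frac{da_d\lambda^d}{1-v_2a_d\lambda^d},\qquad\phi=(1-v_2a_d\lambda^d)^{-1/v_2}, \tag{14}$$
with $\phi=e^{a_d\lambda^d}$ when $v_2=0$. If $v_2<0$, nonnegativity of the coefficients forces $-1/v_2$ to be an integer. These are the three families stated. ∎

### Proof of Theorem 1

Take
$$\phi=(1-\lambda)^{-r},\qquad\kappa=c(1-\lambda)^{c-1}. \tag{15}$$
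This pair is admissible, $\rho$ is infinite, and
$$\Psi_n=c[\psi(c+nr)-\psi(c)],\qquad g_n(h)=c\,\frac{\Gamma(s)\Gamma(c+nr)}{\Gamma(c+nr+s)}\prod_i\frac{(r)_{h(i)}}{h(i)!},$$
where $s=\sum_ih(i)$. So (3) is exactly (1) mixed over $T=\Theta$.

*Necessity.* Under any such mixture, (5) shows that the $Z_j$ are conditionally independent. Each is negative binomial with a $\mathrm{beta}(s_j,c+nr)$ parameter. This gives (b) whenever $c+nr>2$. If $\Theta=T$, then (a) also holds.

*Sufficiency.* Assume (b). If $X$ is a.s. empty, take $\Theta=0$. Otherwise put $b=(c-1)/r$. Then $N\hat m_N-S_N=-b\hat m_N$, so (H) holds. Step 1 gives (8) directly, with
$$\ell(m)=-bm,\qquad v(m)=m+m^2/r\qquad(m\ge0).$$
Step 3 therefore applies. Regularity was not assumed, so we prove it now.

By (T), the laws $\tau_tQ_\omega$, $t=1,2,\dots$, also have variance $v$ of their mean. As $t\to\infty$, their variances tend to zero and their means tend to the least point $x_0$ of the support of $Q_\omega$. So $v(x_0)=0$, which forces $x_0=0$. Hence $Q_\omega(0)>0$.

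Next let $u_j=Q(x_j=0)$, and apply (9) to $F=u_j^p$:
$$E_w\big[(s_j-(n+b)m_j)u_j^p\big]=E_w[p\,m_ju_j^p]. \tag{16}$$
Cauchy–Schwarz gives $m_j^2\le(1-u_j)\big(m_j+(1+1/r)m_j^2\big)$, and hence
$$m_j\le(1-u_j)\big(1+(1+1/r)m_j\big).$$
The quantity $p(1-u)u^p$ is at most one and tends to zero as $p\to\infty$. So the right side of (16) tends to zero by dominated convergence. The left side tends to $s_jP(u_j=1\mid W_n=w)$. Hence $Q_\omega(0)<1$ a.s. for every dish.

The later servings of a dish are conditionally i.i.d. with law $Q_\omega$, so $X$ is regular. Steps 4–8 now apply with the above $\ell$ and $v$. Equation (14), with $d=1$ and $v_2=1/r$, gives $\phi=(1-\lambda)^{-r}$ after rescaling $\lambda$. Equation (10) gives $\kappa\propto\phi^{-b}=(1-\lambda)^{c-1}$. This is (15), so the law is a mixture of (1).

Finally, if (a) holds, then $E[e^{-(1-y)\Psi_1\Theta}]=e^{-(1-y)\Psi_1T}$ for $0<y<1$. Uniqueness of Laplace transforms gives $\Theta=T$ a.s. ∎

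## 6. Sharpness

Each example below is regular and exchangeable. Each satisfies all of Theorem 2(ii) except the named condition, and violates (iii).

**The covariance limit.** Duplicate every dish of an NB-IBP. The predictive law of each single dish is unchanged. But the limiting covariance of a dish and its copy is positive, by (7).

**The variance limit.** Take an equal mixture of the NB-IBPs with $c=T=1$ and $r\in\{1,2\}$. Both components have predictive mean $S_n/n$. So the mixture satisfies (H), $\hat m_n=S_n/n$ and $\hat\gamma_n=0$ for large $n$. But its laws $Q_\omega$ do not lie in one power series family, contrary to Step 4.

**The mean limit.** Take an equal mixture of the NB-IBPs with $r=T=1$ and $c\in\{1,2\}$. Condition (H) holds. By (7), so do the last two limits in (2), with $q_n(s)=s/n+(s/n)^2$. Since $K_n/\log n\to c$ in probability, the component is $\mathcal F_\infty$-measurable. So $L_\omega=-(c-1)m_\omega$ with $c$ random, contrary to (8).

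**The bound in (H).** Take two dishes with independent i.i.d. servings, one Poisson$(1)$ and the other uniform on $\{0,2\}$. Then $\hat m_n=\hat v_n=1$ and $\hat\gamma_n=0$. But distinct members of a power series family have distinct means, so the conclusion of Step 4 fails.
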